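\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\ex}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Epistemic Odds of Contextuality\\Beyond Cyclic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cyclic system of dichotomous random variables of rank $n$, drawn
uniformly among those with given marginals, is known to be contextual
with probability at most $2^{n-1}/n!$. We extend this bound to all
systems in which each context contains two variables and each property
is measured in at most three contexts. Let $\Lambda$ be the sum of
$2^{n-1}/n!$ over the cyclic subsystems. We show that the largest
probability of contextuality, over all marginals, is
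$1-\exp(-(1+o(1))\Lambda)$ as the smallest rank of a cyclic subsystem
grows, uniformly in the size of the system. With seven contexts per
property this law fails: a random system can be contextual with
probability tending to 1 while all its cyclic subsystems are
noncontextual. No-disturbance/no-signaling is not assumed.
\end{abstract}

\section{Introduction}

The best known contextuality scenarios, those of Bell
\cite{Bell1964,CHSH1969}, Leggett-Garg \cite{LG1985}, and
Klyachko-Can-Binicio\u{g}lu-Shumovsky \cite{KCBS2008}, are cyclic
systems: each context contains two dichotomous random variables, and
each property is measured in two contexts. Dzhafarov, Kujala, and
Cervantes \cite{DKC2021} proved that a cyclic system of rank $n$, drawn
uniformly with its marginals fixed, is contextual with \emph{epistemic
probability} $\epsilon$ not exceeding
\begin{equation}
\omega_{n}=2^{n-1}/n!.
\end{equation}
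They asked how far this extends to noncyclic systems, and they pointed
out the obstacle. A system can be contextual even though none of its
cyclic subsystems is, and the probability of this was not known.

In this paper we answer the question for systems with two variables per
context and at most three contexts per property. Informally, the answer
is that the cyclic subsystems behave as independent sources of
contextuality, and all other sources are negligible. If $g$ is the
smallest rank of a cyclic subsystem, and $\Lambda$ is the sum of
$\omega_{n}$ over all cyclic subsystems, then
\begin{equation}
\max_{\textnormal{marginals}}\epsilon
=1-\exp\left(-\left(1+O\left(g^{2}2^{-g}\right)\right)\Lambda\right),
\label{eq:intro}
\end{equation}
with no restriction on the size of the system or on $\Lambda$. We also
show that (\ref{eq:intro}) becomes false if three contexts per property
are replaced with seven. Finally, for cyclic systems whose marginals are
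also drawn at random, under the uniform prior, we replace the bound
$\omega_{n}$ with the exact value $24^{n}/(4\,(3n)!)$.

The closest later work describes a system by a graph and assumes
no-disturbance. Jha and Nechita \cite{JN2024} computed $\epsilon$ for
cycles and some small graphs, with particular marginals. Avis, Devroye,
and Deza \cite{ADD2026} found the volume of the cut polytope (the case of
uniform marginals) for cacti, and its order of magnitude for complete
graphs. Lee \cite{Lee2026}, continuing \cite{LS2020}, gave an exact
volume algorithm for series-parallel graphs, and proved for them the
bound $\Lambda$ on the contextual share of the no-disturbance polytope.
These results on sparse graphs rest on the fact that the cycle
inequalities describe the noncontextual systems completely. For the cut
polytope this is true only if the graph has no $K_{5}$ minor
\cite{BM1986}, whereas every 3-regular graph of large girth has such a
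minor \cite{Thomassen1983}. We therefore use no list of inequalities, and
construct the required couplings directly.

\section{Definitions}

We work within the Contextuality-by-Default theory \cite{DK2017}. Let
$G=(V,E)$ be a finite graph without loops, with parallel edges allowed.
Its vertices are \emph{contents} (properties being measured), and its
edges are \emph{contexts}. A \emph{system} on $G$ is
\begin{equation}
\mathcal{R}=\left\{ \left\{ R_{v}^{e},R_{w}^{e}\right\} :e=vw\in E\right\} ,
\end{equation}
where $R_{v}^{e},R_{w}^{e}$ are jointly distributed $0/1$-variables, and
variables in different contexts are stochastically unrelated. We write
$p_{v}^{e}=\ex{R_{v}^{e}}$ and $p_{e}=\ex{R_{v}^{e}R_{w}^{e}}$. The
marginals $p_{v}^{e}$ lie in $(0,1)$ and may depend on $e$. They are
called \emph{uniform} if they all equal $1/2$.

The \emph{degree} of a content is the number of contexts containing it.
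A cycle $C$ of $G$ with $|C|=n\geq2$ edges defines a \emph{cyclic
subsystem} of rank $n$. We assume that $G$ has a cycle, denote its
\emph{girth} (the smallest $|C|$) by $g$, and put
\begin{equation}
\Lambda=\sum_{C}\omega_{|C|}.
\end{equation}
For instance, the system
\begin{equation}
\begin{array}{|c|c|c|c||c}
\hline R_{1}^{1} & R_{2}^{1} &  &  & e=1\\
\hline  & R_{2}^{2} & R_{3}^{2} &  & e=2\\
\hline  &  & R_{3}^{3} & R_{4}^{3} & e=3\\
\hline R_{1}^{4} &  &  & R_{4}^{4} & e=4\\
\hline R_{1}^{5} &  & R_{3}^{5} &  & e=5\\
\hline\hline v=1 & v=2 & v=3 & v=4 & \mathcal{R}
\end{array}
\end{equation}
has degrees $3,2,3,2$ and cyclic subsystems of ranks $3,3,4$, so that
$\Lambda=5/3$.

A \emph{coupling} of $\mathcal{R}$ is a jointly distributed set
$\{S_{v}^{e}\}$ in which each pair $(S_{v}^{e},S_{w}^{e})$ is distributed
as $(R_{v}^{e},R_{w}^{e})$. The system is \emph{noncontextual} if, in
some coupling, every two content-sharing variables agree as often as
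their marginals allow:
\begin{equation}
\ex{S_{v}^{e}S_{v}^{f}}=\min\left(p_{v}^{e},p_{v}^{f}\right)
\quad\textnormal{for all }v\textnormal{ and all }e,f\ni v.\label{eq:max}
\end{equation}
Otherwise it is \emph{contextual}.

With the marginals fixed, $p_{e}$ ranges from
$\max(0,p_{v}^{e}+p_{w}^{e}-1)$ to $\min(p_{v}^{e},p_{w}^{e})$. We map
this interval onto $[-1,1]$ by an increasing affine function, and denote
the image of $p_{e}$ by $x_{e}$. A system is then a point $\mathbf{x}$ of
$\mathbb{B}=[-1,1]^{E}$, the noncontextual systems form a convex polytope
$\mathbb{K}$, and\footnote{This is the $\epsilon$ of \cite{DKC2021},
because rescaling the axes does not change ratios of volumes.}
\begin{equation}
\epsilon=1-\frac{\vol\,\mathbb{K}}{\vol\,\mathbb{B}}.
\end{equation}
We write $\epsilon^{*}$ for the value of $\epsilon$ under uniform
marginals. We write $\eta$ for the probability, also under uniform
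marginals, that the system is contextual and all its cyclic subsystems
are noncontextual.

\section{Main Results}

Under the uniform prior, the numbers $u_{e}=1-|x_{e}|$ are independent
and uniform on $[0,1]$, and the signs of the $x_{e}$ are independent fair
signs, independent of the $u_{e}$. We disregard the null event that some
$u_{e}$ is 0 or 1. The \emph{weight} and the \emph{excess} of a subgraph
$H$ are
\begin{equation}
u(H)=\sum_{e\in E(H)}u_{e},\qquad s(H)=|E(H)|-|V(H)|.
\end{equation}
If $H$ has $k$ edges, then $\Pr[u(H)\leq a]\leq a^{k}/k!$. Let
$\mathbb{D}$ be the cut polytope of $G$, the convex hull of the vectors
$(\sigma_{v}\sigma_{w})_{vw\in E}$ with $\sigma\in\{-1,1\}^{V}$.
Equivalently, $\mathbf{x}\in\mathbb{D}$ if there are random signs with
$\ex{\sigma_{v}\sigma_{w}}=x_{e}$ for all $e=vw$.

The first lemma is proved for cycles in \cite{DKC2020,DKC2021}. The
construction in it is that of Huber and Mari\'c \cite{HM2015}.

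\begin{lem}\label{lem:cut}
For any marginals, $\mathbb{D}\subseteq\mathbb{K}$, with equality for
uniform marginals. Hence $\epsilon\leq\epsilon^{*}=\Pr[\mathbf{x}\notin\mathbb{D}]$.
\end{lem}
\begin{proof}
Fix $\sigma$, and let $U$ be uniform on $[0,1]$. Put $U_{v}=U$ if
$\sigma_{v}=1$ and $U_{v}=1-U$ otherwise, and let $S_{v}^{e}$ be the
indicator of $U_{v}\leq p_{v}^{e}$. Then (\ref{eq:max}) holds, and
$\ex{S_{v}^{e}S_{w}^{e}}$ is the right or left endpoint of its interval
according as $\sigma_{v}\sigma_{w}$ is $1$ or $-1$. So $\mathbb{K}$
contains the vertices of $\mathbb{D}$, and is convex. For uniform
marginals, (\ref{eq:max}) says that $S_{v}^{e}$ does not depend on $e$,
and $\sigma_{v}=2S_{v}^{e}-1$ satisfies
$\ex{\sigma_{v}\sigma_{w}}=4p_{e}-1=x_{e}$.
\end{proof}

For a cycle $C$, let $A_{C}$ be the event that
\begin{equation}
\sum_{e\in C}(1-\lambda_{e}x_{e})<2\quad\textnormal{for some signs }
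\lambda_{e}\textnormal{ with }\prod_{e\in C}\lambda_{e}=-1.
\end{equation}
We need the following known results.

\begin{lem}[\cite{BM1986,DKC2021}]\label{lem:cycle}
The restriction of $\mathbf{x}$ to $C$ is outside the cut polytope of $C$
if and only if $A_{C}$ occurs, and $\Pr[A_{C}]=\omega_{|C|}$.
\end{lem}

\begin{lem}[Edmonds \cite{Edmonds1971}]\label{lem:forest}
Let nonnegative numbers $z_{e}$ on the edges of a graph sum to at most
$|V(H)|-1$ over every connected subgraph $H$. Then there is a random
forest containing each edge $e$ with probability $z_{e}$.
\end{lem}

\begin{lem}[Harris \cite{Harris1960}; Janson, in the form of \cite{RW2015}]
\label{lem:HJ}
Let $F_{1},\ldots,F_{m}$ be decreasing events in finitely many
independent real random variables. Then
\[
\prod_{i}\left(1-\Pr[F_{i}]\right)\leq\Pr[\textnormal{no }F_{i}\textnormal{ occurs}]
\leq\exp\Big(-\sum_{i}\Pr[F_{i}]+\sum_{\{i,j\}}\Pr[F_{i}\cap F_{j}]\Big),
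\]
the last sum being over unordered pairs $i\neq j$ of events that depend
on a common variable.
\end{lem}

We now give a sufficient condition for noncontextuality. It says that the
cycle inequalities are enough, provided no subgraph with two or more
cycles is too light.

\begin{lem}\label{lem:coupling}
For every $\delta>0$ there is $M\geq2$, independent of $G$, such that
$\mathbf{x}\in\mathbb{D}$ whenever no $A_{C}$ occurs and
\begin{equation}
u(H)>\max\left(M,(1+\delta)s(H)\right)
\quad\textnormal{for all connected }H\textnormal{ with }s(H)\geq1.
\label{eq:heavy}
\end{equation}
\end{lem}
\begin{proof}
Choose $0<\alpha\leq1/2$ with $(1-\alpha)^{2}(1+\delta)\geq1+\alpha$, and
put $L=1+2/\alpha$ and $M=2L(1+1/\alpha)$. Call a cycle \emph{light} if
its weight is at most $L$. By (\ref{eq:heavy}), distinct light cycles are
vertex-disjoint, and any path joining two of them has weight exceeding
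$M-2L=2L/\alpha$. Contract each light cycle to a single vertex, called a
\emph{node}, keeping all other edges. Denote the resulting graph by $G'$.

Let $H'$ be a connected subgraph of $G'$ containing a cycle and $j$
nodes. Expanding the nodes gives a connected subgraph $H$ of $G$, with
$s(H)=s(H')+j$ and $u(H)\leq u(H')+jL$. We have
\[
u(H')\geq jL/\alpha.\tag{*}
\]
Indeed, if $j=1$, then $s(H)\geq1$, whence $u(H')>M-L$. If $j\geq2$, a
tour around a spanning tree of $H'$ uses each edge at most twice and
passes at least $j$ times from one node to a different one, whence
$2u(H')\geq j\cdot2L/\alpha$. A cycle of $G'$ without nodes is a
non-light cycle of $G$, so (*) implies that every cycle of $G'$ has
weight exceeding $L$.

Next, every connected subgraph $H'$ of $G'$ satisfies
\[
(1-\alpha)u(H')\geq s(H')+1.\tag{**}
\]
For a tree the right-hand side is 0. If $H'$ has a cycle and
$s(H')+1\leq(1-\alpha)L$, we use $u(H')>L$. In the remaining case
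$s(H')+1>1/\alpha$, so that $s(H')\geq1$ and
$s(H')\geq(1-\alpha)(s(H')+1)$. Then (*) and (\ref{eq:heavy}) give
\[
(1+\alpha)u(H')\geq u(H)>(1+\delta)(1-\alpha)\left(s(H')+1\right),
\]
and (**) follows from the choice of $\alpha$.

By (**), Lemma \ref{lem:forest} applies to $z_{e}=1-(1-\alpha)u_{e}$ and
yields a random forest $F$ in $G'$. Root each of its trees, and let
$h(v)$ be the weight of the path from $v$ to its root. With an
independent $U$ uniform on $[0,1]$, delete from $F$ each edge $vw$ with
$\lfloor\alpha h(v)+U\rfloor\neq\lfloor\alpha h(w)+U\rfloor$. The
remaining spanning forest $F'$ contains $e$ with probability
\[
\pi_{e}=z_{e}(1-\alpha u_{e})\geq1-u_{e}=|x_{e}|.
\]
Within a component of $F'$ the values of $h$ differ by less than
$1/\alpha$, so every path in $F'$ has weight below $2/\alpha$.
Consequently, every edge of $G'$ outside $F'$ joins two different
components of $F'$, as otherwise it would close a cycle of weight below
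$L$.

It remains to choose the signs. For each light cycle, Lemma
\ref{lem:cycle} provides random edge signs $\xi_{e}$ with means $x_{e}$
and product 1. For each edge of $G'$ take a random sign $\xi_{e}$ with
mean $x_{e}/\pi_{e}$. Make all these choices independently of $F'$. On
each component of $F'$, with its nodes expanded, there are exactly two
assignments $\sigma$ such that $\sigma_{v}\sigma_{w}=\xi_{e}$ on the
edges of $F'$ and of the light cycles, and they are opposite. Choose
between them by independent fair coins. An edge of a light cycle then has
$\ex{\sigma_{v}\sigma_{w}}=x_{e}$. Any other edge either belongs to $F'$
or joins independently flipped components, so that
$\ex{\sigma_{v}\sigma_{w}}=\pi_{e}\cdot x_{e}/\pi_{e}=x_{e}$.
\end{proof}

To show that (\ref{eq:heavy}) rarely fails, we need a local test for
belonging to a subgraph that violates it. We use a recursion of the kind
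familiar from load balancing on graphs \cite{Hajek1990,AS2016}. Given
$\delta$, define for each edge $e=vw$ and each of its endpoints $v$
\begin{equation}
Y_{v,e}^{0}=1,\qquad Y_{v,e}^{t+1}=\Big(\min\Big(1,\sum_{f\ni w,\,f\neq e}
Y_{w,f}^{t}\Big)-\frac{u_{e}}{1+\delta}\Big)_{+},\label{eq:rec}
\end{equation}
where $a_{+}=\max(a,0)$. For a given $t$, call $v$ \emph{loaded} if
$\sum_{e\ni v}Y_{v,e}^{t}\geq1$. This event is decreasing in the $u_{e}$,
and it involves only edges with an endpoint within distance $t-1$ of $v$
(distances count edges).

\begin{lem}\label{lem:loaded}
(a) For any $\delta>0$ and $t$, a minimal nonempty subgraph $H$
satisfying $u(H)\leq(1+\delta)s(H)$ is connected, has $s(H)\geq1$, and
has all its vertices loaded.

(b) There are absolute constants $\delta\in(0,1]$, $t$, and $\rho$ such
that, if all degrees are at most 3 and $g>2t$, a given vertex belongs to
a connected set of at least $k$ loaded vertices with probability at most
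$\exp(-k/\rho)$.
\end{lem}
\begin{proof}
(a) Both $u$ and $s$ are additive over components, so $H$ is connected.
It is not a single vertex, so $u(H)>0$ and $s(H)\geq1$. Put
$z_{e}=1-u_{e}/(1+\delta)$, and let $z(H)$ be the sum of $z_{e}$ over
$H$. The defining inequality reads $z(H)\geq|V(H)|$. By minimality,
$z(H-X)\leq|V(H)|-|X|$ for every nonempty $X\subseteq V(H)$, so the edges
of $H$ touching $X$ carry total $z$ at least $|X|$. By the supply-demand
form of Hall's theorem, there are $y_{v,e}\geq0$, vanishing outside $H$,
with $y_{v,e}+y_{w,e}\leq z_{e}$ for $e=vw$ and $\sum_{e\ni v}y_{v,e}=1$
for $v\in V(H)$. For an edge $e=vw$ of $H$,
\[
y_{v,e}\leq z_{e}-y_{w,e}=\sum_{f\ni w,\,f\neq e}y_{w,f}-\frac{u_{e}}{1+\delta},
\]
and the sum here is at most 1. By induction, $y_{v,e}\leq Y_{v,e}^{t}$
for all $t$, and every vertex of $H$ is loaded.

(b) If $g>2t$, the edges involved in $Y_{v,e}^{t}$ form a tree with at
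most two branches at each step. So $Y_{v,e}^{t}$ is stochastically
dominated by $Y_{t}$, where
\[
Y_{0}=1,\qquad Y_{t+1}=\left(T_{t}-\frac{U}{1+\delta}\right)_{+},\qquad
T_{t}=\min\left(1,Y_{t}+Y_{t}'\right),
\]
$Y_{t}'$ is a copy of $Y_{t}$, $U$ is uniform on $[0,1]$, and the three
are independent. By Markov's inequality, a vertex is loaded with
probability at most $3\ex{Y_{t}}$.

Consider first $\delta=0$. Given $T_{t}$, the variable $Y_{t+1}$ has
density 1 on $(0,T_{t})$ and its remaining mass at 0. Hence, for
$t\geq1$, $Y_{t}$ has a nonincreasing density on $(0,1)$, and is
stochastically dominated by a variable that is uniform with probability
$q_{t}=\Pr[Y_{t}>0]$ and 0 otherwise. It follows that
\[
q_{t+1}=\ex{T_{t}}\leq2q_{t}(1-q_{t})\cdot\tfrac{1}{2}+q_{t}^{2}\cdot\tfrac{5}{6}
=q_{t}-q_{t}^{2}/6.
\]
Thus $q_{t}\to0$, and $m_{t}=\ex{\exp(\beta Y_{t})}-1\to0$, where we take
$\beta=1000$. Moreover,
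\[
m_{t+1}=\ex{\int_{0}^{T_{t}}(\exp(\beta y)-1)\,dy}
\leq\frac{\ex{\exp(\beta T_{t})}-1}{\beta}\leq\frac{(1+m_{t})^{2}-1}{\beta},
\]
which is at most $3m_{t}/\beta$ for large $t$. Since $3/\beta<2^{-8}$ and
$\ex{Y_{t}}\leq m_{t}$, we can fix $t$ such that
\[
3\ex{Y_{t}}<\exp(-1)/\rho^{2},\qquad\rho=2^{4t+1}.
\]
By continuity this inequality persists for some $\delta\in(0,1]$, which
we also fix.

We finish by the counting argument of Beck \cite{Beck1991}. Let $X$ be a
connected set of at least $k$ loaded vertices containing $v$. Let
$X_{0}\ni v$ be a maximal subset of $X$ with pairwise distances in $G$ at
least $2t$. Every vertex of $X$ is within distance $2t-1$ of $X_{0}$, and
a ball of radius $4t-1$ has fewer than $\rho$ vertices. So
$|X_{0}|\geq j=\lceil k/\rho\rceil$, and $X_{0}$ is connected in the
graph that joins vertices at distance at most $4t-1$. That graph has at
most $\rho^{2j}$ connected $j$-sets containing $v$, since each is traced
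by a walk of $2(j-1)$ steps from $v$. Vertices at pairwise distances at
least $2t$ are loaded independently. The probability in question is
therefore at most $\rho^{2j}(3\ex{Y_{t}})^{j}\leq\exp(-j)$.
\end{proof}

From now on $\delta,t,\rho$ are as in Lemma \ref{lem:loaded}(b), and $M$
is the corresponding constant of Lemma \ref{lem:coupling}. For a cycle
$C$, let $O_{C}$ be the event that $C$ is a shortest cycle of some
connected subgraph $H$ with $s(H)\geq1$ such that
\begin{equation}
u(H)\leq M,\quad\textnormal{or}\quad u(H)\leq2s(H)
\textnormal{ and all vertices of }H\textnormal{ are loaded.}\label{eq:obst}
\end{equation}
This event is decreasing in the $u_{e}$ and does not involve the signs.
By Lemma \ref{lem:loaded}(a), if (\ref{eq:heavy}) fails, some $O_{C}$
occurs. Lemma \ref{lem:coupling} thus gives
\begin{equation}
\mathbf{x}\in\mathbb{D}\quad\textnormal{whenever no }A_{C}
\textnormal{ and no }O_{C}\textnormal{ occurs.}\label{eq:suff}
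\end{equation}
Below, ``$g$ is large'' means that $g$ exceeds an absolute constant.

\begin{lem}\label{lem:obst}
If all degrees are at most 3 and $g$ is large, then for every cycle $C$
of length $n$, $\Pr[O_{C}]\leq n^{-4n/3}\leq g^{-g/3}\omega_{n}$.
\end{lem}
\begin{proof}
Let $H$ be connected, with $k$ edges, excess $s\geq1$, and shortest cycle
$C$. It contains either two edge-disjoint cycles or three internally
disjoint paths with common ends, so $k\geq3n/2$. We also have
\[
n\leq2(k/s)\log_{2}k,\tag{*}
\]
a weak form of a bound in \cite{BS2002}. To see this, take a minimal
subgraph $H_{0}$ of $H$ with $0<|E(H_{0})|\leq(k/s)\,s(H_{0})$. It has no
vertices of degree 0 or 1, and no component that is a cycle. It is
therefore a subdivision of a 3-regular multigraph, with at most $k$
vertices. Each edge of this multigraph corresponds to fewer than $k/s$
edges of $H_{0}$, since otherwise we could remove it, lowering the excess
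by 1. By breadth-first search, the multigraph has a cycle of length at
most $2\log_{2}k$, and (*) follows.

Every edge meets at most four others. Counting walks as before, at most
$16^{k}$ connected subgraphs with $k$ edges contain $C$.

If $k\leq n^{2}$, then $s/k\leq4(\log_{2}n)/n$ by (*). Either alternative
in (\ref{eq:obst}) implies $u(H)\leq Ms$, which has probability at most
$(Ms)^{k}/k!\leq(3Ms/k)^{k}$. If $k>n^{2}$, then $H$ has more than
$2n^{2}/3$ vertices, and we bound the second alternative by Lemma
\ref{lem:loaded}(b), applied to one vertex of $C$. Altogether,
\[
\Pr[O_{C}]\leq\sum_{k\geq3n/2}\left(\frac{192M\log_{2}n}{n}\right)^{k}
+\sum_{k>n^{2}}\frac{(16M)^{k}}{k!}+\exp\left(-\frac{2n^{2}}{3\rho}\right).
\]
The right-hand side is $n^{-(3/2-o(1))n}$, and so is below $n^{-4n/3}$
for large $n$. The last inequality of the lemma follows from
$\omega_{n}\geq n^{-n}$.
\end{proof}

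We can now prove the main theorem.

\begin{thm}\label{thm:main}
There is an absolute constant $g_{0}$ such that, if every content has
degree at most 3 and $g\geq g_{0}$, then for any marginals
\begin{equation}
\epsilon\leq\epsilon^{*}=1-\exp\left(-(1+\theta)\Lambda\right),
\qquad|\theta|\leq3g^{2}2^{-g}.
\end{equation}
The bound $\epsilon^{*}$ is attained at uniform marginals. Moreover,
\begin{equation}
\eta\leq g^{-g/3}\min\left(\Lambda,g^{2}\right).\label{eq:eta}
\end{equation}
\end{thm}
\begin{proof}
By Lemma \ref{lem:cut}, we have to estimate $\Pr[\mathbf{x}\in\mathbb{D}]$.
We take $g$ large throughout. Call a cycle $C$ \emph{odd} if an odd
number of its $x_{e}$ are negative. Let $A_{C}^{-}$ be the event that $C$
is odd and $u(C)<2$. Let $A_{C}^{+}$ be the event that $A_{C}^{-}$ occurs
or $u(C)-u_{e}<1$ for some $e\in C$. Then
$A_{C}^{-}\subseteq A_{C}\subseteq A_{C}^{+}$, because
$1-\lambda_{e}x_{e}$ equals $u_{e}$ if $\lambda_{e}$ is the sign of
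$x_{e}$, and is at least 1 otherwise. Given the signs, both events are
decreasing in the $u_{e}$. For $|C|=n$ we have
$\Pr[u(C)<2]=(2^{n}-n)/n!$, whence
\[
\Pr[A_{C}^{-}]=\omega_{n}\left(1-n2^{-n}\right),\qquad
\Pr[A_{C}^{+}]\leq\omega_{n}+\frac{n}{(n-1)!}=\omega_{n}\left(1+2n^{2}2^{-n}\right).
\]

For the lower bound, let $P_{C}$ be the conditional probability of
$A_{C}^{+}\cup O_{C}$ given the signs. By Lemma \ref{lem:obst},
$P_{C}\leq3\omega_{g}$, so that $1-P_{C}\geq\exp(-P_{C}/(1-3\omega_{g}))$.
From (\ref{eq:suff}), Lemma \ref{lem:HJ}, and Jensen's inequality,
\[
\Pr[\mathbf{x}\in\mathbb{D}]\geq\Big\langle\prod_{C}(1-P_{C})\Big\rangle
\geq\exp\left(-\frac{1+2g^{2}2^{-g}+g^{-g/3}}{1-3\omega_{g}}\,\Lambda\right).
\]
This proves $\theta\leq3g^{2}2^{-g}$.

For the upper bound, Lemma \ref{lem:HJ} shows that, given the signs, no
$A_{C}^{-}$ occurs with probability at most $\exp(-Z+\Delta)$. Here $Z$
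is the sum of $\Pr[u(C)<2]$ over the odd cycles, and $\Delta$ is the sum
of $\Pr[u(C\cup C')<4]$ over all pairs of distinct cycles sharing an
edge. The union of such a pair is connected and has positive excess, and
a union with $k$ edges arises from at most $4^{k}$ pairs. Assigning each
union to one of its shortest cycles and counting as in Lemma
\ref{lem:obst}, we get
\[
\Delta\leq\sum_{C}\sum_{k\geq3|C|/2}16^{k}\cdot4^{k}\cdot\frac{4^{k}}{k!}
\leq\sum_{C}|C|^{-4|C|/3}\leq g^{-g/3}\Lambda.
\]
We have $\ex{Z}\geq(1-g2^{-g})\Lambda$. Reversing the sign of $x_{e}$
changes $Z$ by at most $b_{e}=2\sum_{C\ni e}\omega_{|C|}$. At most
$2^{k}$ cycles of length $k$ pass through an edge. Expanding $b_{e}^{2}$
and assigning each pair of cycles to the shorter one, we obtain
\[
\frac{1}{8}\sum_{e}b_{e}^{2}\leq\sum_{C}|C|\,\omega_{|C|}\sum_{k\geq|C|}2^{k}\omega_{k}
\leq2^{-g}\Lambda.
\]
The bounded differences inequality \cite{McDiarmid1989},
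$\ex{\exp(-Z)}\leq\exp(-\ex{Z}+\sum_{e}b_{e}^{2}/8)$, now yields
\[
\Pr[\mathbf{x}\in\mathbb{D}]\leq\Pr[\textnormal{no }A_{C}\textnormal{ occurs}]
\leq\exp\left(-\left(1-(g+1)2^{-g}-g^{-g/3}\right)\Lambda\right).\tag{*}
\]
This proves $\theta\geq-3g^{2}2^{-g}$.

Finally, $\eta$ is the probability that $\mathbf{x}\notin\mathbb{D}$ and
no $A_{C}$ occurs. By (\ref{eq:suff}) and Lemma \ref{lem:obst},
$\eta\leq g^{-g/3}\Lambda$. If $\Lambda>g^{2}$, then (*) gives
$\eta\leq\exp(-g^{2}/2)\leq g^{2-g/3}$.
\end{proof}

The assumption of large girth can be dropped at the cost of a constant.

\begin{cor}\label{cor:all}
There is an absolute constant $c$ such that $\epsilon\leq c\Lambda$ for
all systems with degrees at most 3 and all marginals. Along a sequence of
graphs with degrees at most 3, $\epsilon^{*}\to0$ if and only if
$\Lambda\to0$.
\end{cor}
\begin{proof}
If $g\geq g_{0}$, use Theorem \ref{thm:main}. If $g<g_{0}$, then
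$\Lambda\geq\omega_{g_{0}}$, so $\epsilon\leq1\leq\Lambda/\omega_{g_{0}}$.
Conversely, $\epsilon^{*}\geq\omega_{g}$ by Lemma \ref{lem:cycle}. So
$\epsilon^{*}\to0$ forces $g\to\infty$, and Theorem \ref{thm:main} gives
$\Lambda\to0$.
\end{proof}

With $N$ contents, $\Lambda\leq N\sum_{k\geq g}4^{k}/k!$. Contextuality
therefore becomes improbable as soon as $g\geq(1+a)\ln N/\ln\ln N$ for a
fixed $a>0$, whatever the structure of the graph. Since the bounds do not
involve the marginals, they also hold after averaging over the marginals
with any distribution. In particular, they bound the contextual share of
the no-disturbance polytope considered in \cite{LS2020,Lee2026}.

Some restriction on the degrees is necessary. The first case of the next
theorem is the argument of Dyer, F\"uredi, and McDiarmid \cite{DFM1992}
for polytopes with few vertices. To reach degree 7 we refine it by
counting only locally optimal sign assignments.

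\begin{thm}\label{thm:dense}
There is an absolute constant $\kappa>0$ such that
$\epsilon^{*}\geq1-2\exp(-\kappa|E|)$ whenever $|E|\geq3.6|V|$, and
whenever $G$ is a simple 7-regular graph. There are 7-regular graphs with
$g\to\infty$ for which $\Lambda\to0$ and $\eta\to1$.
\end{thm}
\begin{proof}
Put $N=|V|$, $W(\sigma)=\prod_{e=vw}(1+x_{e}\sigma_{v}\sigma_{w})$, and
\[
I(x)=\tfrac{1+x}{2}\ln(1+x)+\tfrac{1-x}{2}\ln(1-x).
\]
If $\mathbf{x}\in\mathbb{D}$, averaging $\ln W$ over random signs that
represent $\mathbf{x}$ gives $\max_{\sigma}\ln W\geq\sum_{e}I(x_{e})$.
The $I(x_{e})$ are independent and bounded, with mean $\ln2-1/2>0.1931$.
By Hoeffding's and Markov's inequalities, for an absolute $\kappa'>0$,
\[
\Pr[\mathbf{x}\in\mathbb{D}]\leq\exp(-\kappa'|E|)
+\ex{\max_{\sigma}W}\exp(-0.193|E|).\tag{*}
\]
For each $\sigma$, $\ex{W(\sigma)}=1$, so $\ex{\max W}\leq2^{N}$. As
$3.6\cdot0.193>\ln2$, the first case follows.

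Now let $G$ be simple and 7-regular, and put
$J_{e}=\operatorname{artanh}(x_{e}\sigma_{v}\sigma_{w})$. Reversing
$\sigma_{v}$ multiplies $W$ by $\exp(-2\sum_{e\ni v}J_{e})$. At a
maximizer, therefore, none of the events $F_{v}=\{\sum_{e\ni v}J_{e}<0\}$
occurs. For fixed $\sigma$, weighting the prior by $W(\sigma)$ makes the
$J_{e}$ independent, with density
\[
\tfrac{\pi}{4}\exp(y)f(y),\qquad f(y)=\tfrac{2}{\pi}\operatorname{sech}^{3}y.
\]
Hence $\ex{\max W}\leq2^{N}Q$, where $Q$ is the probability under this
law that no $F_{v}$ occurs. The characteristic function of $f$ is
\[
\chi(\tau)=\frac{1+\tau^{2}}{\cosh(\pi\tau/2)}
=\prod_{k=3,5,\ldots}\left(1+\frac{\tau^{2}}{k^{2}}\right)^{-1},
\]
so $\exp(-a\tau^{2})\leq\chi(\tau)\leq1/(1+a\tau^{2})$ with
$a=\pi^{2}/8-1$. A sum of $j$ of the $J_{e}$ has density
$(\pi/4)^{j}\exp(y)f_{j}(y)$, where $f_{j}$ is the $j$-fold convolution
of $f$. By the symmetry of $f_{7}$, Parseval's identity, and
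$1/(1+\tau^{2})\geq\exp(-\tau^{2})$,
\[
\Pr[F_{v}]=\frac{(\pi/4)^{7}}{2\pi}\int\frac{\chi(\tau)^{7}}{1+\tau^{2}}\,d\tau
\geq\frac{(\pi/4)^{7}}{2\sqrt{\pi(7a+1)}}>0.032.
\]
Also $\max f_{6}\leq\frac{1}{2\pi}\int(1+a\tau^{2})^{-6}d\tau=63/(512\sqrt{a})$.
For $e=vw$, the events $F_{v}$ and $F_{w}$ are independent given $J_{e}$,
each with conditional probability at most
\[
(\pi/4)^{6}\exp(-J_{e})\max f_{6}<0.06\exp(-J_{e}).
\]
Since $\exp(-2J_{e})$ has mean 1 under this law,
$\Pr[F_{v}\cap F_{w}]\leq0.0036$. Lemma \ref{lem:HJ} gives
\[
Q\leq\exp(-0.032N+3.5N\cdot0.0036)\leq\exp(-0.019N).
\]
As $3.5\cdot0.193+0.019>\ln2$, the second case follows from (*).

For every $g$ there is a 7-regular graph of girth at least $g$ with at
most $6^{g}$ vertices \cite{ES1963}. For these graphs
$\Lambda\leq6^{g}\sum_{k\geq g}7^{k}\omega_{k}\to0$, and
$\eta\geq\epsilon^{*}-\Lambda\to1$.
\end{proof}

We return, in closing, to cyclic systems. Let $\widetilde{\epsilon}$ be
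the probability of contextuality when the marginals are not fixed, and
the system is uniform in the $3n$-dimensional polytope of all cyclic
systems of rank $n$. It follows from \cite{DKC2021} that
$\widetilde{\epsilon}\leq\omega_{n}$. The exact value is much smaller.
(The corresponding volume under no-disturbance is found in
\cite{LS2020}.)

\begin{thm}\label{thm:tilde}
For every $n\geq2$, $\widetilde{\epsilon}=24^{n}/(4\,(3n)!)$.
\end{thm}
\begin{proof}
Let context $i$ contain contents $i$ and $i+1$, cyclically. For signs
$\lambda_{i}$ with product $-1$, let $\mu_{i}$ be the probability that
the two variables in context $i$ differ if $\lambda_{i}=1$, and that they
coincide if $\lambda_{i}=-1$. By the criterion of \cite{KD2016}, the
system is contextual if and only if, for some such $\lambda$,
\[
\sum_{i}\mu_{i}+\sum_{i}\left|p_{i}^{i}-p_{i}^{i-1}\right|<1.\tag{*}
\]
These $2^{n-1}$ events are disjoint, because two choices of $\lambda$
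differ in at least two places. They are equiprobable, because
interchanging the values of one content reverses two adjacent
$\lambda_{i}$.

Take $\lambda=(1,\ldots,1,-1)$, and interchange the values of
$R_{1}^{n}$. Let $\alpha_{i},\beta_{i}$ be the probabilities of $(1,0)$
and $(0,1)$ in context $i$, and put $a_{i}=p_{i}^{i}$ and
$a_{n+1}=1-a_{1}$. The prior has density $6^{n}$ in the coordinates
$(a,\alpha,\beta)$. With $d_{i}=a_{i+1}-a_{i}+\alpha_{i}-\beta_{i}$,
condition (*) reads $\sum_{i}(\alpha_{i}+\beta_{i}+|d_{i}|)<1$. The map
$(a,\alpha,\beta)\mapsto(d,\alpha,\beta)$ has Jacobian $\pm2$, and its
inverse is
\[
a_{i}=\frac{1}{2}+\frac{1}{2}\sum_{j<i}(d_{j}+\beta_{j}-\alpha_{j})
-\frac{1}{2}\sum_{j\geq i}(d_{j}+\beta_{j}-\alpha_{j}).
\]
The other two probabilities in context $i$, $a_{i}-\alpha_{i}$ and
$1-a_{i}-\beta_{i}$, thus equal $1/2$ plus a combination of all
$\alpha_{j},\beta_{j},d_{j}$ with coefficients $\pm1/2$, and they are
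positive under (*). So every point with $\alpha,\beta\geq0$ that
satisfies (*) represents a system. These points have volume
$2^{n}/(3n)!$, whence
$\widetilde{\epsilon}=2^{n-1}\cdot6^{n}\cdot\frac{1}{2}\cdot2^{n}/(3n)!$.
\end{proof}

The difference is already substantial for the ranks used in experiments:
\begin{equation}
\begin{array}{c|c|c|c|c}
n & 2 & 3 & 4 & 5\\
\hline \omega_{n} & 1 & 2/3 & 1/3 & 2/15\\
\hline \widetilde{\epsilon} & 1/5 & 1/105 & 1/5775 & 4/2627625
\\\hline \end{array}
\end{equation}

\section{Conclusion}

For cyclic systems, the rarity of contextuality can be attributed to
their size. Our results indicate that in general the relevant quantities
are the ranks of the cyclic subsystems and the number of contexts per
content. With at most three contexts per content, the single number
$\Lambda$ decides whether contextuality is rare. If all ranks are large
and the marginals are uniform, a random system that is contextual almost
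always has a contextual cyclic subsystem, since Theorem \ref{thm:main}
gives $\eta/\epsilon^{*}=O(g^{2-g/3})$. With seven contexts per content,
contextuality can be nearly certain and yet invisible in every cyclic
subsystem.

Degrees 4, 5, and 6 remain open. The construction in Lemma
\ref{lem:coupling} has no room to spare at degree 4, because a forest has
fewer than $|V|$ edges, while $\sum_{e}|x_{e}|$ then has mean $|V|$. We
have not evaluated the constants $g_{0}$ and $c$, and the values implied
by our proof are very large, so Theorem \ref{thm:main} should be read as
an asymptotic statement. The estimate of $\eta$ is proved for uniform
marginals only. Systems with more than two variables per context, or with
variables that are not dichotomous, are not covered.

For the search for contextuality without a predictive theory, the two
regimes have different implications under the uniform prior. Linking long
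cycles sparsely gives asymptotically no better odds than their separate
bounds add up to. Measuring each property in many contexts, with uniform
marginals, makes contextuality typical, but to detect it one may need a
test of the system as a whole.

\begin{thebibliography}{99}
\bibitem{Bell1964} J.S. Bell, Physics \textbf{1}, 195 (1964).

\bibitem{CHSH1969} J.F. Clauser, M.A. Horne, A. Shimony, R.A. Holt, Phys.
Rev. Lett. \textbf{23}, 880 (1969).

\bibitem{LG1985} A.J. Leggett, A. Garg, Phys. Rev. Lett. \textbf{54}, 857
(1985).

\bibitem{KCBS2008} A.A. Klyachko, M.A. Can, S. Binicio\u{g}lu, A.S.
Shumovsky, Phys. Rev. Lett. \textbf{101}, 020403 (2008).

\bibitem{DKC2021} E.N. Dzhafarov, J.V. Kujala, V.H. Cervantes, Epistemic
odds of contextuality in cyclic systems, Eur. Phys. J. Spec. Top.
\textbf{230} (2021), arXiv:2002.07755.

\bibitem{JN2024} A.K. Jha, I. Nechita, On random classical marginal
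problems with applications to quantum information theory,
arXiv:2406.14153 (2024).

\bibitem{ADD2026} D. Avis, L. Devroye, A. Deza, On the volumes of the
elliptope, metric polytope, and cut polytope, arXiv:2604.16735 (2026).

\bibitem{Lee2026} J. Lee, Exact volume computation for Boolean quadric
polytopes of series-parallel graphs, arXiv:2610.00734 (2026).

\bibitem{LS2020} J. Lee, D. Skipper, Volume computation for sparse
Boolean quadric relaxations, Discrete Appl. Math. \textbf{275}, 79 (2020).

\bibitem{BM1986} F. Barahona, A.R. Mahjoub, On the cut polytope, Math.
Program. \textbf{36}, 157 (1986).

\bibitem{Thomassen1983} C. Thomassen, Girth in graphs, J. Combin. Theory
B \textbf{35}, 129 (1983).

\bibitem{DK2017} E.N. Dzhafarov, J.V. Kujala, Contextuality-by-Default
2.0: Systems with binary random variables, Lect. Notes Comput. Sci.
\textbf{10106}, 16 (2017).

\bibitem{DKC2020} E.N. Dzhafarov, J.V. Kujala, V.H. Cervantes,
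Contextuality and noncontextuality measures and generalized Bell
inequalities for cyclic systems, Phys. Rev. A \textbf{101}, 042119 (2020).

\bibitem{HM2015} M. Huber, N. Mari\'c, Multivariate distributions with
fixed marginals and correlations, J. Appl. Probab. \textbf{52}, 602
(2015).

\bibitem{Edmonds1971} J. Edmonds, Matroids and the greedy algorithm,
Math. Program. \textbf{1}, 127 (1971).

\bibitem{Harris1960} T.E. Harris, A lower bound for the critical
probability in a certain percolation process, Proc. Cambridge Philos.
Soc. \textbf{56}, 13 (1960).

\bibitem{RW2015} O. Riordan, L. Warnke, The Janson inequalities for
general up-sets, Random Struct. Algorithms \textbf{46}, 391 (2015).

\bibitem{Hajek1990} B. Hajek, Performance of global load balancing by
local adjustment, IEEE Trans. Inf. Theory \textbf{36}, 1398 (1990).

\bibitem{AS2016} V. Anantharam, J. Salez, The densest subgraph problem in
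sparse random graphs, Ann. Appl. Probab. \textbf{26}, 305 (2016).

\bibitem{Beck1991} J. Beck, An algorithmic approach to the Lov\'asz local
lemma I, Random Struct. Algorithms \textbf{2}, 343 (1991).

\bibitem{BS2002} B. Bollob\'as, E. Szemer\'edi, Girth of sparse graphs,
J. Graph Theory \textbf{39}, 194 (2002).

\bibitem{McDiarmid1989} C. McDiarmid, On the method of bounded
differences, in \emph{Surveys in Combinatorics} (Cambridge University
Press, 1989), p. 148.

\bibitem{DFM1992} M.E. Dyer, Z. F\"uredi, C. McDiarmid, Volumes spanned
by random points in the hypercube, Random Struct. Algorithms \textbf{3},
91 (1992).

\bibitem{ES1963} P. Erd\H{o}s, H. Sachs, Regul\"are Graphen gegebener
Taillenweite mit minimaler Knotenzahl, Wiss. Z. Univ. Halle-Wittenberg
Math.-Natur. Reihe \textbf{12}, 251 (1963).

\bibitem{KD2016} J.V. Kujala, E.N. Dzhafarov, Proof of a conjecture on
contextuality in cyclic systems with binary variables, Found. Phys.
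\textbf{46}, 282 (2016).
\end{thebibliography}

\end{document}
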